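\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Holes in Newton polytopes of cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fei conjectured that the $F$-polynomial of a cluster variable is saturated, meaning that every lattice point of its Newton polytope is the exponent of a term. We disprove this in rank three and determine how badly it fails. Up to a scalar, every polynomial with nonnegative integer coefficients is a slice of an $F$-polynomial. Every connected mutation-infinite class of quivers with at least four vertices has cluster variables with missing interior lattice points, and has no saturation factor. For cluster algebras from surfaces the conjecture is false as well, but the only obstruction is parity on a proper face: all interior lattice points occur, and $2$ is a saturation factor. Either property characterizes the surfaces among connected quivers with at least eleven vertices.
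\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra \cite{CA1} is generated by \emph{cluster variables}, which are produced from an initial seed by repeated mutation. In this paper a seed is encoded by a quiver with $n$ vertices. Each cluster variable is a Laurent polynomial in the initial ones, and for any choice of frozen variables it is, up to a monomial factor, a specialization of its \emph{$F$-polynomial} $F\in\zz[y_1,\dots,y_n]$ \cite{CA4}. We ask which monomials occur in $F$.

\begin{defn}
The \emph{support} $\supp F\subset\zz^n$ is the set of exponents of the terms of $F$, and the \emph{Newton polytope} $N(F)$ is its convex hull. A \emph{hole} of $F$ is a lattice point of $N(F)$ outside $\supp F$, and $F$ is \emph{saturated} if it has no holes. A positive integer $k$ is a \emph{saturation factor} for $F$ if $k\gamma\in\supp F^k$ for every lattice point $\gamma\in N(F)$.
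\end{defn}

Thus $F$ is saturated exactly when $1$ is a saturation factor. The name is borrowed from the theory of tensor product multiplicities; see for instance \cite{KM}.

In rank two, supports and Newton polytopes lead to canonical and greedy bases \cite{SZ,LLZ}. In higher rank, saturation would reduce the description of supports to convex geometry. Fei proved the following for acyclic initial seeds, and conjectured it in general (even for cluster monomials).

\begin{conj}[\cite{Fei}]\label{conj:fei}
Let $F$ be the $F$-polynomial of a cluster variable.
\begin{enumerate}
\item $F$ is saturated.
\item A coefficient of $F$ is $1$ if and only if its exponent is a vertex of $N(F)$.
\end{enumerate}
\end{conj}

Part (1) is equivalent to saturation of the Laurent expansion with principal coefficients. Mattoo and Sherman-Bennett \cite{MSB} proved it for every seed of type $A$ or $D$, that is, for polygons with at most one puncture. On other surfaces they found unsaturated expansions with boundary frozen variables, but left the conjecture open. Similarly, Lee, Li and Schiffler \cite{LLS} found unsaturated coefficient-free expansions in rank three, while expecting $F$-polynomials to be saturated. Evans \cite{Ev} recently proved a saturation theorem for Markov polynomials. The preprint \cite{LP} announces an affirmative answer to Fei's conjecture. However, both parts of Conjecture~\ref{conj:fei} are false, and the counterexamples can be checked by hand.

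\begin{example}\label{ex:small}
Take the quiver with two arrows $1\to2$, four arrows $2\to3$ and two arrows $3\to1$, and mutate at $1,3,2,1$. The last cluster variable has
\[
F=(1+y_1)^3+2y_1^2(1+y_1)y_2+y_1^3y_2^2\bigl(1+2(1+y_1)y_3+(1+y_1)^3y_3^2\bigr).
\]
The monomials $y_1^3$ and $y_1^3y_2^2y_3^2$ occur, and $y_1^3y_2y_3$ does not.
\end{example}

Part (2) fails in Example~\ref{ex:vertex}. Our main result identifies what survives of part (1), and where. By the \emph{$F$-polynomials of a mutation class} we mean those of all cluster variables with respect to all initial quivers in the class. Recall that there are eleven exceptional mutation-finite classes, all with at most ten vertices \cite{FeST}.

\begin{theorem}\label{thm:main}
Consider the mutation class of a connected quiver with at least four vertices, other than the eleven exceptional classes. The following are equivalent:
\begin{enumerate}
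\item the class comes from a marked surface;
\item none of its $F$-polynomials has a hole in the relative interior of its Newton polytope;
\item $2$ is a saturation factor for all of its $F$-polynomials;
\item its $F$-polynomials have a common saturation factor.
\end{enumerate}
\end{theorem}

This combines Theorems~\ref{thm:infinite} and~\ref{thm:surfaces}. The latter applies to all tagged arcs and all tagged triangulations, and it describes the holes exactly: they are the lattice points excluded by a parity condition on a face. The factor $2$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Conjecture~\ref{conj:fei}(1) fails for every marked surface which has genus at least three, or has genus two and at least two marked points, or has at least seven boundary components and punctures in total.
\end{theorem}

Beyond surfaces, every pattern of holes occurs.

\begin{theorem}\label{thm:universal}
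Let $f$ be a nonzero polynomial in $s$ variables with nonnegative integer coefficients. There are an $F$-polynomial $F$ of the mutation class of an acyclic quiver, a positive integer $a$, and an affine embedding $\iota:\rr^s\to\rr^n$ with $\iota^{-1}(\zz^n)=\zz^s$, such that
\begin{enumerate}
\item $\iota^{-1}(N(F))=N(f)$, and
\item for each $\beta\in\zz^s$, the coefficient of $F$ at $\iota(\beta)$ is $a$ times the coefficient of $f$ at $\beta$.
\end{enumerate}
\end{theorem}

The same construction shows that recognizing the support inside the Newton polytope is NP-hard (Corollary~\ref{cor:np}).

The results for mutation-infinite quivers come from short mutation sequences which begin and end near an acyclic seed. For surfaces, we start from the formula for $F$ as a sum over order ideals, and replace the order relations by weaker inequalities between partial sums. An uncrossing argument shows that this does not enlarge the support. The weaker inequalities involve only two unknowns each, so their integer solutions are easy to understand.

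Section~\ref{sec:background} recalls $F$-polynomials and the order ideal formula. Section~\ref{sec:pair} treats inequalities in two unknowns. Section~\ref{sec:infinite} deals with mutation-infinite quivers and proves Theorem~\ref{thm:universal}. Section~\ref{sec:surfaces} deals with surfaces and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:last} proves Theorem~\ref{thm:sharp} and lists the cases that remain open.

\section{Background}\label{sec:background}

\subsection{Quivers and $F$-polynomials}

Quivers have no loops or oriented $2$-cycles, and $i\xrightarrow{a}j$ denotes $a$ arrows from $i$ to $j$. \emph{Mutation} at $v$ adds an arrow $i\to j$ for each path $i\to v\to j$, reverses the arrows at $v$, and cancels $2$-cycles. A quiver is \emph{mutation-finite} or \emph{mutation-infinite} according to the size of its mutation class.

Along a sequence of mutations, each vertex $i$ carries a polynomial $F_i$ and a vector $c_i\in\zz^n$. Initially $F_i=1$ and $y^{c_i}=y_i$. In our computations we only mutate at vertices $v$ with $c_v\geq0$. In that case \cite[Proposition 5.1]{CA4} gives
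\begin{equation}\label{eq:mut}
F_v'=\frac{y^{c_v}\prod_{i\to v}F_i+\prod_{v\to j}F_j}{F_v},\qquad
c_v'=-c_v,\qquad c_j'=c_j+\#\{v\to j\}\,c_v\quad(j\neq v),
\end{equation}
where the products run over arrows and the other $F_i$ are unchanged. The $F$-polynomials of a full subquiver of $Q$ are also $F$-polynomials of $Q$.

\begin{theorem}[\cite{FeST}]\label{thm:fest}
A connected mutation-finite quiver with at least three vertices either comes from a marked surface, or has one of the mutation types $E_m$, $\widetilde E_m$, $E_m^{(1,1)}$ $(m=6,7,8)$, $X_6$, $X_7$.
\end{theorem}

\subsection{Expansion formulas for surfaces}

We use the terminology of \cite{FST,FT}. In the cluster algebra of a marked surface, cluster variables correspond to tagged arcs and seeds to tagged triangulations. Changing all tags at a puncture only renames the variables of an $F$-polynomial \cite{MSW}. We may therefore assume that the initial seed comes from an ideal triangulation $T$, and that the tagged arc $\alpha$ is not notched at any puncture inside a self-folded triangle. We put $\alpha$ in minimal position with respect to $T$.

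Every triangle, self-folded or not, has three sides and three corners. The two sides of a corner are called \emph{first} and \emph{second}, in counterclockwise order around its vertex. A \emph{half-edge} is an end of an arc of $T$.

We define a poset $P_\alpha$ whose elements are labeled by arcs of $T$. Suppose first that the untagged arc underlying $\alpha$ is not in $T$.
\begin{itemize}
\item Each crossing point of $\alpha$ with an arc $\tau\in T$ is an element labeled $\tau$. When a segment of $\alpha$ cuts off a corner, its endpoint on the first side is less than its endpoint on the second side.
\item Suppose a notched end of $\alpha$ arrives at a puncture $p$ through a corner $\kappa$, coming from the crossing point $e$. List the half-edges $h_1,\dots,h_d$ at $p$ counterclockwise, starting with the second side of $\kappa$. For each such end, adjoin a new chain $h_1<\dots<h_d$, with $h_1<e<h_d$.
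\end{itemize}
Now suppose the underlying arc is $\tau\in T$. Each notched end contributes the chain of the other half-edges at its puncture, listed counterclockwise from that end of $\tau$. If there are two such chains, the first element of each is declared less than the last element of the other, and we adjoin a minimum and a maximum, both labeled $\tau$.

The following theorem of Pilaud, Reading and Schroll recasts the snake graph formulas of \cite{MSW}; see also \cite{Wi}.

\begin{theorem}[\cite{PRS}]\label{thm:prs}
The $F$-polynomial of $\alpha$ is obtained from
\[
F_\alpha=\sum_{I}\ \prod_{e\in I}y_{\operatorname{label}(e)},
\]
where $I$ runs over the order ideals of $P_\alpha$, by substituting $y_\rho/y_\lambda$ for $y_\rho$ whenever $\rho$ and $\lambda$ are the radius and the loop of a self-folded triangle.
\end{theorem}

The substitution is an automorphism of the exponent lattice, so we work with $F_\alpha$. For a function $x$ on $P_\alpha$, its \emph{content} is the vector whose $\tau$-coordinate is the sum of $x$ over the elements labeled $\tau$. Taking level sets gives the following.

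\begin{observation}\label{obs:content}
The support of $F_\alpha^k$ is the set of contents of order-reversing maps $P_\alpha\to\{0,1,\dots,k\}$. The polytope $N(F_\alpha)$ is the set of contents of order-reversing maps $P_\alpha\to[0,1]$.
\end{observation}

\section{Newton polytopes and pair systems}\label{sec:pair}

In this section we isolate the structure that controls holes for surfaces.

\begin{defn}
A \emph{pair system} for a polynomial $F$ is a finite set of inequalities
\[
\varepsilon z_i+\varepsilon' z_j\leq\varphi(\gamma,k),\qquad \varepsilon,\varepsilon'\in\{0,1,-1\},
\]
in unknowns $z_1,z_2,\dots$, where $i=j$ is allowed and each $\varphi$ is a linear form with integer coefficients. We require that, for all $\gamma\in\zz^n$ and $k\geq1$, the system has an integer solution if and only if $\gamma\in\supp F^k$.
\end{defn}

The shortest path and parity arguments in the next proof are standard for such systems. In particular, Schrijver \cite{Sch} used them to find disjoint circuits on surfaces.

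\begin{lemma}\label{lem:round}
Suppose $F$ has a pair system. Let $\gamma$ be a lattice point in the relative interior of a face $\Phi$ of $N(F)$, possibly $\Phi=N(F)$. Then $2\gamma\in\supp F^2$. Moreover, $\gamma$ is a hole if and only if some affine function with integer coefficients is odd at $\gamma$ and even on $\Phi\cap\supp F$.
\end{lemma}

\begin{proof}
Rewrite $\pm z_i\leq\varphi$ as $\pm(z_i+z_i)\leq2\varphi$, and $0\leq\varphi$ as $z_1-z_1\leq\varphi$. Every inequality now reads $v-u\leq\varphi$, with $u,v$ among the symbols $\pm z_i$. Form a directed graph on these symbols, with edges $u\to v$ and $-v\to-u$ of length $\varphi(\gamma,1)$ for each inequality.

By convexity the system has a real solution at $(\gamma,1)$, so no cycle has negative length. Shortest paths then give an integer function $\pi$ on the symbols such that $\pi(v)-\pi(u)$ is at most the length of each edge $u\to v$. Hence $z(v)=\frac12(\pi(v)-\pi(-v))$ is a half-integer solution. Its double is an integer solution at $(2\gamma,2)$, so $2\gamma\in\supp F^2$.

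The ``if'' part of the last claim is clear. Suppose $\gamma$ is a hole, and let $H$ be the set of symbols with $z(v)\notin\zz$. Try to round $z$ by choosing $U\subset H$ with one symbol from each pair $\pm v$, adding $\frac12$ on $U$, and subtracting $\frac12$ on $H\setminus U$. An inequality $v-u\leq\varphi$ can be broken only if it is tight, $v\in U$ and $u\in H\setminus U$. Avoiding this is a $2$-satisfiability problem. By \cite{APT}, it is solvable unless for some $v\in H$ there are paths of tight edges from $-v$ to $v$ and from $v$ to $-v$. As $\gamma$ is a hole, such paths exist.

Regard their lengths $\psi$ and $\psi'$ as affine functions on $\rr^n$ with integer coefficients. Then $\psi(\gamma)=2z(v)=-\psi'(\gamma)$ is odd. If $\beta\in\supp F$ and $z'$ is an integer solution at $(\beta,1)$, then
\[
-\psi'(\beta)\leq2z'(v)\leq\psi(\beta).
\]
So $\psi+\psi'$ is nonnegative on $N(F)$. It vanishes at $\gamma$, and hence on $\Phi$. Thus $\psi(\beta)=2z'(v)$ is even whenever $\beta\in\Phi\cap\supp F$.
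\end{proof}

\section{Mutation-infinite cluster variable Newton polytopes}\label{sec:infinite}

\subsection{Rank three}

For $a,b\geq1$ and $c\geq0$, let $Q(a,b,c)$ be the quiver
\[
1\xrightarrow{a}2\xrightarrow{ab+c}3\xrightarrow{b}1.
\]
Its mutation at $1$ is the acyclic quiver with arrows $2\xrightarrow{a}1\xrightarrow{b}3$ and $2\xrightarrow{c}3$. Example~\ref{ex:small} is the case $Q(2,2,0)$ of formula \eqref{eq:rank3} below.

\begin{proposition}\label{prop:rank3}
Let $K\geq1$ and $a,b>2K$. Let $F$ be the last $F$-polynomial obtained by mutating $Q(a,b,c)$ at $1,3,2,1$. Then $N(F)$ has an interior lattice point $\gamma$ such that $k\gamma\notin\supp F^k$ for $k=1,\dots,K$.
\end{proposition}

\begin{proof}
Put $m=ac+b$. By \eqref{eq:mut}, the four mutations are as follows.
\[
\begin{array}{c|c|c|l}
v&\text{arrows at }v&y^{c_v}&\text{new polynomial}\\ \hline
1&3\xrightarrow{b}1\xrightarrow{a}2&y_1&u=1+y_1\\
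3&1\xrightarrow{b}3\xleftarrow{c}2&y_3&H=1+y_3u^b\\
2&3\xrightarrow{c}2\xrightarrow{a}1&y_1^ay_2&G=u^a+y_1^ay_2H^c\\
1&3\xrightarrow{m}1\xrightarrow{a}2&y_1^{a^2-1}y_2^a&F=(G^a+y_1^{a^2-1}y_2^aH^m)/u
\end{array}
\]
Expanding in powers of $y_2$ gives
\begin{equation}\label{eq:rank3}
F=\sum_{i=0}^{a-1}\binom ai(y_1^ay_2)^i\,u^{a(a-i)-1}H^{ci}
+y_1^{a^2-1}y_2^a\,H^{ac}\Bigl(1+\frac{H^b-1}{u}\Bigr).
\end{equation}
The support contains $(a^2-1,0,0)$, $(a^2-1,a,0)$ and $(a^2-1,a,m)$. It also contains $(0,0,0)$ and $(a^2-2+bm,a,m)$, which lie on opposite sides of the plane of this triangle. So the relative interior of the triangle is interior to $N(F)$.

Put $i=\lfloor a/b\rfloor+1$ and $\gamma=(a^2-1,\,i,\,ci+1)$. Then $i<a/K$ and $ci+1<mi/a$, so $\gamma$ is in the relative interior of the triangle. Suppose that $k\gamma$ is a sum of $k\leq K$ points of $\supp F$. Since $ki<a$, each of them has second coordinate less than $a$. By \eqref{eq:rank3}, each then has third coordinate at most $c$ times its second. This fails for their sum, a contradiction.
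\end{proof}

\subsection{Arbitrary rank}

The next lemma finds these quivers in every mutation-infinite class of higher rank. It is close in spirit to Warkentin's results on forks \cite{Wa}.

\begin{lemma}\label{lem:find}
Let $Q$ be a connected mutation-infinite quiver with at least four vertices, and let $N\geq1$. Some quiver in its class has a full subquiver $Q(a,b,c)$ with $a,b\geq N$.
\end{lemma}

\begin{proof}
Multiplicities of arrows are unbounded in the class, so we may assume $i\xrightarrow{m}j$ with $m\geq3$. A \emph{twist} is a mutation at $i$, followed by exchanging the names $i$ and $j$.

Let $v\neq i,j$ be adjacent to $i$ or $j$. We claim that after many twists we have $j\to v\to i$, with both multiplicities as large as we like. After $r$ twists, write $d_r$ and $d_{r-1}$ for the signed numbers of arrows $v\to i$ and $j\to v$. This notation is consistent, and
\[
d_{r+1}=m\max(d_r,0)-d_{r-1}.
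\]
If $d_r>0$ and $d_r\geq d_{r-1}$ for some $r$, then the sequence at least doubles at each later step, as required. Otherwise every positive term is smaller than its predecessor, so the sequence is eventually nonpositive. The recurrence then makes it eventually zero. Since the recurrence is reversible, the sequence is identically zero, contrary to the choice of $v$.

By connectedness there are such a vertex $v$ and a fourth vertex $w$ adjacent to one of $i,j,v$. Suppose $w$ is adjacent to neither $i$ nor $j$. Twists do not affect the arrows at $w$. Twist until there are at least $m+3$ paths $j\to v\to i$, and mutate at $v$. There are still at least three arrows between $i$ and $j$, and now each of $v,w$ is adjacent to $i$ or $j$. So we may assume this from the start.

Twist until $j\to v\to i$ and $j\to w\to i$, with all four multiplicities at least $\max(N,m)$, and mutate at $v$. This removes all arrows $i\to j$, and removes no arrow $j\to w$ or $w\to i$. Mutating at $w$ gives the desired subquiver on $w,j,i$.
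\end{proof}

Lemma~\ref{lem:find} and Proposition~\ref{prop:rank3} give one half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:infinite}
Let $Q$ be a connected mutation-infinite quiver with at least four vertices. For every $K\geq1$, there are an $F$-polynomial $F$ of its class and a lattice point $\gamma$ in the relative interior of $N(F)$ such that $k\gamma\notin\supp F^k$ for $k=1,\dots,K$.
\end{theorem}

\subsection{Universality}

We now replace each of the three vertices of $Q(a,a,0)$ by a family of vertices.

\begin{proposition}\label{prop:face}
Let $\lambda_1,\dots,\lambda_r\in\zz_{\geq0}^d$ be nonzero and let $e\in\zz_{\geq0}^d$. Put $\Lambda=\sum_i\lambda_i$ and $a_i=\lambda_i\cdot(\Lambda+e)-1$. The class of some acyclic quiver with $r+2d+1$ vertices has an $F$-polynomial $F$ whose terms on one face of $N(F)$ add up to a monomial times
\begin{equation}\label{eq:face}
\prod_{i=1}^r(1+y_i)^{a_i}\bigl(1+y_i^{-1}z^{\lambda_i}\bigr).
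\end{equation}
Here $y_1,\dots,y_r,z_1,\dots,z_d$ are part of a basis of the group of Laurent monomials.
\end{proposition}

\begin{proof}
Let $Q_0$ be the acyclic quiver with vertices $1,\dots,r$, $p_1,\dots,p_d$, $q_1,\dots,q_d$, $*$ and arrows
\[
p_j\xrightarrow{\lambda_{ij}}i\xrightarrow{\lambda_{ij}}q_j,\qquad *\xrightarrow{1}i,\qquad *\xrightarrow{e_j}q_j.
\]
The initial quiver is obtained from $Q_0$ by mutating at $1,\dots,r$; these mutations commute. Write $y_i,v_j,w_j,y_*$ for the variables at $i,p_j,q_j,*$, and put
\[
Y_j=\prod_iy_i^{\lambda_{ij}},\qquad U_j=\prod_i(1+y_i)^{\lambda_{ij}},\qquad z_j=v_jw_jY_j.
\]
The monomials $y_i,z_j,v_j,y_*$ form a basis. We use multi-index notation in $j$.

First mutate at $1,\dots,r$. This returns the quiver to $Q_0$, with $F_i=1+y_i$. The monomials $y^c$ at $i,p_j,q_j,*$ become $y_i^{-1}$, $v_jY_j$, $w_j$ and $y_*y_1\cdots y_r$. Next mutate at the sinks $q_j$ and the sources $p_j$. This produces
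\[
H_j=1+w_jU_j\quad\text{at }q_j,\qquad G_j=U_j+v_jY_j\quad\text{at }p_j,
\]
and changes $y^{c_i}$ to $y_i^{-1}(vY)^{\lambda_i}$, which has nonnegative exponents. Mutating at $1,\dots,r$ again produces
\[
E_i=\frac{G^{\lambda_i}+y_i^{-1}(vY)^{\lambda_i}H^{\lambda_i}}{1+y_i}.
\]
The arrows at $*$ are now $i\xrightarrow{1}*$, $q_j\xrightarrow{e_j}*$ and $*\xrightarrow{\Lambda_j}p_j$. A last mutation at $*$ gives
\[
F=G^\Lambda+y_*y_1\cdots y_r\,H^eE_1\cdots E_r.
\]

The terms divisible by $y_*$ are those on a face of $N(F)$. Give $w_j$ weight $1$, $v_j$ weight $-1$ and $y_i$ weight $0$, and pass to the subface of maximal weight. The maximal weight part of $H_j$ is $w_jU_j$, and that of $E_i$ is
\[
\frac{U^{\lambda_i}}{1+y_i}\bigl(1+y_i^{-1}z^{\lambda_i}\bigr).
\]
Since $U^{\Lambda+e}=\prod_i(1+y_i)^{a_i+1}$, the product is a monomial times \eqref{eq:face}.
\end{proof}

\begin{example}\label{ex:vertex}
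Take $d=1$, $\lambda_1=1$, $\lambda_2=2$ and $e=0$. Then \eqref{eq:face} is
\[
(1+y_1)^2(1+y_2)^5(1+y_1^{-1}z)(1+y_2^{-1}z^2).
\]
The coefficient of $y_1z$ is $1$. Its exponent is not a vertex, because $y_1$ and $y_1z^2$ both occur. So Conjecture~\ref{conj:fei}(2) fails for a quiver with five vertices.
\end{example}

The exponents in \eqref{eq:face} form a Lawrence lifting of the vectors $\lambda_i$, and a slice recovers these vectors.

\begin{observation}\label{obs:slice}
Suppose all $a_i$ equal $a\geq1$. Slice \eqref{eq:face} by the subspace where all exponents of the $y_i$ vanish. The terms in the slice add up to $\prod_i(1+az^{\lambda_i})$. The slice of the Newton polytope is the zonotope $Z=\sum_i[0,1]\lambda_i$. Indeed, a point of the Newton polytope has $y_i$-exponent $s_i-t_i$ and $z$-exponent $\sum_it_i\lambda_i$, for some $s_i\in[0,a]$ and $t_i\in[0,1]$, and we can always take $s_i=t_i$.
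\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
List the exponents $\beta_1,\dots,\beta_r$ of $f$, each repeated according to its coefficient. Choose $D\geq\max(2,\deg f)$, and put $d=s+1$ and $\lambda_i=(\beta_i,D-|\beta_i|)$, where $|\beta_i|$ is the coordinate sum. Choose $e$ so that $\Lambda+e=(E,\dots,E)$ for some $E\geq1$. Then all $a_i$ equal $a=DE-1\geq1$.

In Observation~\ref{obs:slice}, slice further by requiring total degree $D$ in $z$. The remaining terms add up to $a\sum_iz^{\lambda_i}$. The remaining part of $Z$ is given by $\sum_it_i=1$, so it is the convex hull of the $\lambda_i$. Parametrizing this slice by $\beta\mapsto(\beta,D-|\beta|)$ gives $\iota$.
\end{proof}

\begin{cor}\label{cor:np}
Suppose we are given a quiver as a list of arrows, a sequence of mutations ending in an $F$-polynomial $F$, and a lattice point $\gamma$ promised to lie in $N(F)$. It is NP-hard to decide whether $\gamma\in\supp F$.
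\end{cor}

\begin{proof}
Exact cover by $3$-element subsets of $\{1,\dots,d\}$ is NP-complete, even if each element is in exactly three of the given subsets \cite{Go}. Let the $\lambda_i$ be their indicator vectors and let $e=0$, so that all $a_i=8$. The point $(1,\dots,1)=\frac13\sum_i\lambda_i$ lies in $Z$. It is in the support of $\prod_i(1+8z^{\lambda_i})$ if and only if there is an exact cover. The quiver, the mutation sequence and the corresponding point $\gamma$ can be written down in polynomial time.
\end{proof}

\section{Surface type cluster variable Newton polytopes}\label{sec:surfaces}

Fix $T$ and $\alpha$ as in Section~\ref{sec:background}. We will construct a pair system for $F_\alpha$.

\subsection{Arcs underlying the triangulation}

\begin{lemma}\label{lem:degenerate}
If the untagged arc underlying $\alpha$ is $\tau\in T$, then $F_\alpha$ has a pair system.
\end{lemma}

\begin{proof}
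Unless $\alpha$ is a doubly notched loop, each label occurs at most twice in $P_\alpha$. Then the conditions on $x$ in Observation~\ref{obs:content} already form a pair system.

Let $\alpha$ be a doubly notched loop at $p$. The two ends of $\tau$ divide the other half-edges at $p$ into runs $H$ and $H'$. The two chains of $P_\alpha$ read $H,\tau,H'$ and $H',\tau,H$. Consider the following system in unknowns $s,s'$ and $t_h$, for $h\in H\cup H'$:
\begin{itemize}
\item $t$ weakly decreases along $H$ and along $H'$;
\item for $\sigma\neq\tau$, the sum of $t_h$ over the half-edges of $\sigma$ at $p$ is $\gamma_\sigma$;
\item $s\leq t_h\leq\gamma_\tau-s$ on $H$, and $s'\leq t_h\leq\gamma_\tau-s'$ on $H'$;
\item $s,s'\geq\max(0,\gamma_\tau-2k)$, $\ s+s'\geq\gamma_\tau-k$, and $0\leq\gamma_\tau\leq4k$.
\end{itemize}
These conditions can be written as inequalities of the required shape.

Given an order-reversing map to $\{0,\dots,k\}$ with content $\gamma$, let $u_0$ and $u_3$ be its values at the minimum and the maximum. Let $u_1$ and $u_2$ be its values at the elements $\tau$ in the middle of the first and second chains. We obtain a solution by putting $s=u_1+u_3$ and $s'=u_2+u_3$, and letting $t_h$ be the sum of the two values at $h$.

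Conversely, take an integer solution. There are integers $k\geq u_0\geq u_1,u_2\geq u_3\geq0$ with sum $\gamma_\tau$, such that $u_1+u_3\leq s$ and $u_2+u_3\leq s'$. For $\gamma_\tau\leq k$ take $(\gamma_\tau,0,0,0)$, and for $\gamma_\tau\geq3k$ take $(k,k,k,\gamma_\tau-3k)$. In between take $u_0=k$ and $u_3=0$, and use $\min(s,k)+\min(s',k)\geq\gamma_\tau-k$ to choose $u_1,u_2$.

On $H$ we now have $u_1+u_3\leq t_h\leq u_0+u_2$. Give $h$ the value $\min(t_h-u_3,u_0)\in[u_1,u_0]$ in the first chain, and $\max(u_3,t_h-u_0)\in[u_3,u_2]$ in the second. These values add up to $t_h$, both weakly decrease along $H$, and the first is at least the second. Treat $H'$ symmetrically. The resulting map is order-reversing and has content $\gamma$.
\end{proof}

\subsection{States and slacks}

From now on the arc underlying $\alpha$ is not in $T$. For a corner $\kappa$, let $r_\kappa$ be the number of notched ends of $\alpha$ arriving through $\kappa$. The last crossing points before these ends lie on the side opposite $\kappa$, and we call them the \emph{terminal points} of $\kappa$. For a puncture $p$, let $r_p\leq2$ be the number of notched ends at $p$. We call $\kappa$ or $p$ \emph{notched} if $r_\kappa>0$ or $r_p>0$, respectively.

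\begin{observation}\label{obs:simple}
Since $\alpha$ does not cross itself, the following hold.
\begin{enumerate}
\item No segment of $\alpha$ cuts off a notched corner, and no end of $\alpha$ arrives through the other two corners of its triangle.
\item A crossing with the radius of a self-folded triangle is preceded and followed by crossings with its loop. So a self-folded triangle has no notched corner, and no segment cuts off its inner corner.
\end{enumerate}
\end{observation}

\begin{defn}
Fix $\gamma\in\zz^T$ and $k\geq1$. A \emph{state} assigns an integer $x_e\in[0,k]$ to each crossing point $e$, and an integer $t_h\in[0,kr_p]$ to each half-edge $h$ at a notched puncture $p$. We call these integers \emph{entries}, and the $t_h$ \emph{puncture entries}. The entries on an arc $\tau\in T$ are ordered along $\tau$, with any puncture entries at the ends. We require that they add up to $\gamma_\tau$.
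\end{defn}

We attach integers called \emph{slacks} to a state. A segment cutting off a corner has slack $x_e-x_{e'}$, where $e$ and $e'$ are its endpoints on the first and second sides. A corner $\kappa$ at a notched puncture $p$, with first half-edge $h$ and second half-edge $h'$, has slack
\[
A_\kappa=t_h-t_{h'}+kr_\kappa.
\]
If $\kappa$ is notched, let $X_\kappa$ be the sum of the entries at its terminal points. There are then two more slacks,
\[
B_\kappa=t_{h'}-X_\kappa,\qquad C_\kappa=X_\kappa-t_h+k(r_p-r_\kappa).
\]

\begin{lemma}\label{lem:states}
We have $\gamma\in\supp F_\alpha^k$ if and only if some state has no negative slack.
\end{lemma}

\begin{proof}
Given an order-reversing map to $\{0,\dots,k\}$ with content $\gamma$, let $t_h$ be the sum of its values at $h$ in the $r_p$ chains around $p$. Summing the contributions of the individual chains shows $A_\kappa,B_\kappa,C_\kappa\geq0$.

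Conversely, given a state without negative slacks, we must split $t$ among the chains at each notched puncture $p$. If $r_p=1$, then $t$ itself works.

Suppose two ends arrive through the same corner, with terminal points $e,e'$. Then $t_{h_1}\geq\dots\geq t_{h_d}$ and $t_{h_1}\geq x_e+x_{e'}\geq t_{h_d}$. Choose a monotone lattice path from $(0,0)$ to $(k,k)$ through $(x_e,x_{e'})$. Split $t_h$ according to the point of this path with coordinate sum $t_h$.

Suppose two ends arrive through different corners $\kappa,\kappa'$. Give the chain starting at $\kappa$ the values $\min(t_h,k)$ until it reaches $\kappa'$, and $\max(t_h-k,0)$ afterwards. It weakly decreases across $\kappa'$ because $A_{\kappa'}\geq0$, and it satisfies the relations with its terminal point because $B_\kappa,C_\kappa\geq0$. Treat the other chain symmetrically. The two chains add up to $t$.
\end{proof}

We arrange the slacks in one \emph{list} for each corner. The list of $\kappa$ begins with $A_\kappa$, if this is defined. It continues with the slacks of the segments cutting off $\kappa$, in order of increasing distance from the vertex. Finally, suppose $\kappa$ is notched and has opposite side $\sigma$. We append $B_\kappa$ to the list of the corner between $h'$ and $\sigma$, whose first side is $h'$. We append $C_\kappa$ to the list of the corner between $\sigma$ and $h$, whose first side is $\sigma$. Observation~\ref{obs:simple} gives the following.

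\begin{observation}\label{obs:blocks}
On each side of a corner there are consecutive \emph{blocks} of entries, starting at the vertex, such that the $j$th slack of the list equals
\[
(\text{sum of the $j$th block on the first side})-(\text{sum of the $j$th block on the second side})
\]
plus a fixed multiple of $k$. A block is either a single entry or the set of terminal points of a notched corner.

On a given side of a triangle, the blocks of the two adjacent corners overlap only if the triangle has a notched corner $\kappa$. In that case they share exactly one block, which occurs in two of $A_\kappa,B_\kappa,C_\kappa$. Each of these three slacks is last in its list.
\end{observation}

\begin{defn}
A state is \emph{balanced} if all initial partial sums of all lists are nonnegative.
\end{defn}

In a balanced state every $A_\kappa$ is nonnegative, since it is first in its list. For a notched corner $\kappa$ at $p$, it follows that
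\begin{equation}\label{eq:twosums}
\begin{aligned}
A_\kappa+B_\kappa&=t_h+(kr_\kappa-X_\kappa)\geq0,\\
A_\kappa+C_\kappa&=X_\kappa+(kr_p-t_{h'})\geq0,\\
B_\kappa+C_\kappa&=\textstyle\sum_{\kappa'\neq\kappa}A_{\kappa'}\geq0,
\end{aligned}
\end{equation}
where $\kappa'$ runs over the other corners at $p$.

\subsection{Uncrossing}

The next lemma is the key step. The idea is to move a negative slack along two parallel strands of $\alpha$ until they separate, at which point it disappears.

\begin{lemma}\label{lem:uncross}
If there is a balanced state, then there is a state with no negative slack.
\end{lemma}

\begin{proof}
The \emph{defect} of a state is the sum of the absolute values of its negative slacks. Take a balanced state of minimal defect, and suppose the defect is positive.

A \emph{bad pair} in a list $s_1,s_2,\dots$ consists of indices $i<j$ such that $s_i>0>s_j$ and $s_1+\dots+s_l>0$ for $i\leq l<j$. There is one: take a negative slack and the last positive slack before it.

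To \emph{push} a bad pair across one side of its corner, change one entry in each of the $i$th and $j$th blocks on that side by $\pm1$, so that $s_i$ drops by $1$ and $s_j$ rises by $1$. Imagine leaving the triangle through that side. The vertex of the corner is on our right if this is the first side, and on our left if it is the second. In both cases the push raises an entry $L$ and lowers an entry $R$, with $L$ to the left of $R$. The sum along the arc is unchanged.

A push affects the two adjacent corners behind us and the two adjacent corners ahead of us. We may treat these separately. Indeed, only the inner corner of a self-folded triangle can be of both kinds, and its list is empty.

\emph{Step 1: the corners behind.} First we check that the entries can be kept within their bounds. The slack $s_i$ is not last in its list, so it is the difference of two entries with the same range. As it is positive, we may lower the first or raise the second. The same reasoning applies to $s_j$ if it belongs to a segment. If $s_j=B_\kappa<0$, then $t_{h'}<kr_p$ and $X_\kappa>0$. If $s_j=C_\kappa<0$, then $X_\kappa<kr_\kappa$ and $t_h>0$. So a push across either side is possible.

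The partial sums of the list stay nonnegative, by the definition of a bad pair. Another slack behind us changes only if $s_j$ is $B_\kappa$ or $C_\kappa$. Then one of the other two of $A_\kappa,B_\kappa,C_\kappa$ drops by $1$. That slack was positive by \eqref{eq:twosums}, and it is last in its list. So the corners behind us keep nonnegative partial sums, and their defect drops by $1$.

\emph{Step 2: the corners ahead.} We enter the next triangle through the first side of its left corner, which is the second side of its right corner. One unit has moved to the left, so by Observation~\ref{obs:blocks} no partial sum at either corner decreases. Hence the new state is balanced.

A slack at the left corner drops only if $R$ lies in a block of that corner not containing $L$. A slack at the right corner drops only if $L$ lies in a block of that corner not containing $R$. These cannot both happen, because the two families of blocks overlap in at most one block. So at most one slack drops, by $1$, and then an earlier slack of the same list rises by $1$.

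By minimality, the defect ahead of us must increase. So one slack does drop and is now negative, while the earlier one was nonnegative and is now positive. The partial sums between them have risen by $1$. These two slacks therefore form a bad pair, whose blocks contain $L$ and $R$, and the new state again has minimal defect.

\emph{Step 3: termination.} Push the new bad pair across the other side of its corner, and repeat. By Step 2 this continues forever. We derive a contradiction by following the left entry $L$.

In each triangle, $L$ passes between the two blocks of one slack. This is the earlier, positive slack of the bad pair if we turn left, and the later, negative slack if we turn right. So $L$ makes one of four moves:
\begin{itemize}
\item it follows a segment of $\alpha$;
\item it passes from a terminal point of $\kappa$ to $t_{h'}$, and $B_\kappa<0$;
\item it passes from $t_h$ to $t_{h'}$ at a corner $\kappa$ which is not notched, and $t_h>t_{h'}$;
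\item it passes from $t_h$ to a terminal point of $\kappa$, and $C_\kappa<0$.
\end{itemize}
It cannot follow $\alpha$ forever, since it never turns back. (For plain arcs the proof ends here.) Nor can it circle a puncture forever, since it would reach a notched corner. So it makes the second move infinitely often.

Consider a late occurrence of this move, at a corner $\kappa$ of a triangle $\Delta$, with vertex $p$. Let $X$ be the value of $X_\kappa$ at this moment. After the next push, $L\leq X$. This inequality persists during the moves of the third kind which follow. Then $L$ reaches the next notched corner $\kappa'$ at $p$, where we must have $C_{\kappa'}<0$. Thus
\[
X\geq L>X_{\kappa'}+k(r_p-r_{\kappa'}).
\]
If $\kappa'\neq\kappa$, the right side is at least $kr_\kappa\geq X$, which is absurd. So $\kappa$ is the only notched corner at $p$, and $X_\kappa$ has decreased in the meantime. This means that at some push, $R$ was a terminal point of $\kappa$ while $L$ was a puncture entry at $p$.

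Just before or just after that push, the pair passed through $\Delta$. There $R$ used $B_\kappa$ or $C_\kappa$, and $L$ used the slack $A$ at the start of the same list. Hence, on the other side of $\Delta$ used in this passage, both $L$ and $R$ were puncture entries at $p$. The triangle $\Delta'$ across that side is different from $\Delta$, by Observation~\ref{obs:simple}(2). The pair also passed through $\Delta'$, so the puncture entries at both ends of this side lie in blocks of a single corner of $\Delta'$. This requires $\Delta'$ to have a notched corner at an end of the side, hence at $p$. But $\kappa$ is the only notched corner at $p$, a contradiction.
\end{proof}

We can now describe the holes for all surfaces.

\begin{theorem}\label{thm:surfaces}
Let $F$ be the $F$-polynomial of a cluster variable in the cluster algebra of a marked surface, with respect to any seed.
\begin{enumerate}
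\item $2$ is a saturation factor for $F$.
\item A lattice point $\gamma$ in the relative interior of a face $\Phi$ of $N(F)$ is a hole if and only if some affine function with integer coefficients is odd at $\gamma$ and even on $\Phi\cap\supp F$.
\item There are no holes in the relative interior of $N(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:prs} we may take $F=F_\alpha$. We claim that it has a pair system. By Lemma~\ref{lem:degenerate} we may assume that the arc underlying $\alpha$ is not in $T$. By Lemmas~\ref{lem:states} and~\ref{lem:uncross}, $\gamma\in\supp F^k$ if and only if there is a balanced state.

Orient each $\tau\in T$, and take as unknowns the sums $z_{\tau,j}$ of its first $j$ entries. The empty sum is $0$ and the full sum is $\gamma_\tau$. The bounds on entries are bounds on $z_{\tau,j}-z_{\tau,j-1}$. A sum of consecutive entries starting at either end of $\tau$ is $z_{\tau,j}$ or $\gamma_\tau-z_{\tau,j}$. By Observation~\ref{obs:blocks}, each partial sum of a list is a difference of two such sums, plus a multiple of $k$. So the conditions defining a balanced state form a pair system.

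Now (1) and (2) follow from Lemma~\ref{lem:round}. For (3), consider a maximal chain of order ideals of $P_\alpha$. It shows that $\supp F$ contains $0$ and, for each label $\tau$ of $P_\alpha$, two points differing by the unit vector of $\tau$. The remaining coordinates vanish on $N(F)$. So an integer affine function which is even on $\supp F$ is even at every lattice point of $N(F)$.
\end{proof}

\begin{remark}
The proof applies without change to a disjoint collection of plain arcs, with parallel copies allowed. So Theorem~\ref{thm:surfaces} holds for all cluster monomials of unpunctured surfaces.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:surfaces}, (1) implies (2) and (3), and (3) implies (4) trivially. If (1) fails, the class is mutation-infinite by Theorem~\ref{thm:fest}. Then (2) and (4) fail by Theorem~\ref{thm:infinite}.
\end{proof}

\section{Saturation for particular surfaces}\label{sec:last}

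\subsection{Counterexamples}

The next two examples prove Theorem~\ref{thm:sharp}. In both, $T$ has a triangle whose three sides $\lambda,\ell,\ell'$ are loops at a marked point $m$, with $\ell$ and $\ell'$ side by side inside $\lambda$. A curve going counterclockwise around $m$ inside $\lambda$ meets these loops in the order
\begin{equation}\label{eq:fan}
\lambda<\ell<\dots<\ell<\ell'<\dots<\ell'<\lambda.
\end{equation}
An ideal of this chain which contains an element labeled $\ell'$ contains both elements labeled $\ell$.

\begin{example}[Two handles]
Suppose the genus is at least three, or the genus is two and there are at least two marked points. Let $\ell$ and $\ell'$ each cut off a one-holed torus with no further marked points. The hypothesis ensures that $\lambda$ is an arc. Complete these loops to a triangulation $T$. There are ten arcs inside $\lambda$, and each occurs twice in \eqref{eq:fan}.

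Let $\alpha$ start at the corner opposite $\lambda$ in the triangle outside $\lambda$, follow \eqref{eq:fan}, and return to the same corner. If that triangle is self-folded, take instead its radius, notched at $m$. In both cases $P_\alpha$ is the chain \eqref{eq:fan}. Let $Y$ be the product of the variables of the ten inner arcs. Then $y_\lambda$ and $y_\lambda Y^2$ occur in $F_\alpha$. The monomial $y_\lambda Y$ does not, since it has degree one in both $y_\ell$ and $y_{\ell'}$.
\end{example}

\begin{example}[Seven boundary components and punctures]
Let $O_0,\dots,O_6$ be distinct punctures or boundary components, and choose marked points $m,q,q'$ on $O_0,O_1,O_3$. Draw a loop at $q$ enclosing $O_1$ and $O_2$ (only $O_2$, if $O_1$ is a puncture). Let $\ell$ be a parallel loop at $m$, so that the two loops bound an annulus. Triangulate this annulus by two arcs $\mu,\nu$ from $m$ to $q$. Construct $\ell',\mu',\nu'$ in the same way from $q',O_3,O_4$. Everything else, including $O_5$ and $O_6$, lies outside $\lambda$. Complete these arcs to a triangulation, and choose the names so that \eqref{eq:fan} reads
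\[
\lambda<\ell<\mu<\nu<\ell<\ell'<\mu'<\nu'<\ell'<\lambda.
\]

Let $\alpha$ start at $q$, spiral outwards across $\nu,\mu,\nu,\ell,\lambda$, turn around $O_5$, follow \eqref{eq:fan} close to $m$, turn around $O_6$, and spiral inwards across $\lambda,\ell',\mu',\nu',\mu'$ to $q'$. The turns join the first two and the last two of the four crossing points along $\lambda$, so $\alpha$ can be drawn without self-crossings. Give the initial and final parts of $P_\alpha$ the values
\[
\underset{1/2}{\nu}>\underset{1/2}{\mu}<\underset{0}{\nu}<\underset{0}{\ell}>\underset{1}{\lambda}
\qquad\text{and}\qquad
\underset{0}{\lambda}>\underset{1}{\ell'}<\underset{1}{\mu'}<\underset{1/2}{\nu'}>\underset{1/2}{\mu'}.
\]
Give the value $1$ to the turn around $O_5$ and $0$ to the turn around $O_6$, including their endpoints on $\lambda$. Give the value $\frac12$ to the eight inner elements of \eqref{eq:fan}.

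This map is order-reversing. Its content $\gamma$ is integral, with $\gamma_\ell=1$ and $\gamma_{\ell'}=2$. Only one element labeled $\ell'$ lies outside \eqref{eq:fan}. So an ideal with two elements labeled $\ell'$ has at least two labeled $\ell$, and $\gamma$ is a hole.
\end{example}

\begin{remark}
With boundary frozen variables, one annulus suffices. Any surface other than a polygon with at most one puncture has a triangulation containing an annulus with two inner arcs $\mu,\nu$ as above. Let $C$ be the monomial attached to its two boundary loops. Mutating at $\mu$ and then $\nu$ gives
\[
(x_\nu^4+2Cx_\nu^2+C^2+Cx_\mu^2)/(x_\mu^2x_\nu),
\]
whose numerator lacks the term $Cx_\mu x_\nu$. This confirms \cite[Conjecture 6.4]{MSB}.
\end{remark}

\subsection{Conjectures}

Theorem~\ref{thm:main} does not cover the eleven exceptional classes. We expect them to behave like surfaces in the following sense.

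\begin{conj}
The $F$-polynomials of every mutation-finite class have a common saturation factor.
\end{conj}

By Theorems~\ref{thm:sharp} and~\ref{thm:infinite}, a connected class with only saturated $F$-polynomials must have rank at most three, be exceptional, or come from a surface of genus at most two with at most six boundary components and punctures. We have not determined which classes on this list are saturated. In particular, Proposition~\ref{prop:rank3} says nothing about the classes of rank three that contain no acyclic quiver.

\begin{thebibliography}{99}

\bibitem{APT} B. Aspvall, M. F. Plass and R. E. Tarjan, \emph{A linear-time algorithm for testing the truth of certain quantified Boolean formulas}, Inform. Process. Lett. 8 (1979), 121--123.

\bibitem{Ev} S. J. Evans, \emph{Saturation of Markov polynomials}, arXiv:2604.18333.

\bibitem{Fei} J. Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res. Not. (2023), no. 9, 7578--7615.

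\bibitem{FeST} A. Felikson, M. Shapiro and P. Tumarkin, \emph{Skew-symmetric cluster algebras of finite mutation type}, J. Eur. Math. Soc. 14 (2012), 1135--1180.

\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem{CA1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem{CA4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem{Go} T. F. Gonzalez, \emph{Clustering to minimize the maximum intercluster distance}, Theoret. Comput. Sci. 38 (1985), 293--306.

\bibitem{KM} M. Kapovich and J. J. Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008), 405--480.

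\bibitem{LLS} K. Lee, L. Li and R. Schiffler, \emph{Newton polytopes of rank 3 cluster variables}, arXiv:1910.14372.

\bibitem{LLZ} K. Lee, L. Li and A. Zelevinsky, \emph{Greedy elements in rank 2 cluster algebras}, Selecta Math. 20 (2014), 57--82.

\bibitem{LP} F. Li and J. Pan, \emph{Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes}, arXiv:2201.01440.

\bibitem{MSB} A. Mattoo and M. Sherman-Bennett, \emph{Saturation of Newton polytopes of type A and D cluster variables}, arXiv:2012.07500.

\bibitem{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011), 2241--2308.

\bibitem{PRS} V. Pilaud, N. Reading and S. Schroll, \emph{Posets for $F$-polynomials in cluster algebras from surfaces}, arXiv:2311.06033.

\bibitem{Sch} A. Schrijver, \emph{Disjoint circuits of prescribed homotopies in a graph on a compact surface}, J. Combin. Theory Ser. B 51 (1991), 127--159.

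\bibitem{SZ} P. Sherman and A. Zelevinsky, \emph{Positivity and canonical bases in rank 2 cluster algebras of finite and affine types}, Mosc. Math. J. 4 (2004), 947--974.

\bibitem{Wa} M. Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, Technische Universit\"at Chemnitz, 2014.

\bibitem{Wi} J. Wilson, \emph{Surface cluster algebra expansion formulae via loop graphs}, arXiv:2006.13218.

\end{thebibliography}

\end{document}
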